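\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Hierarchical Markovian modeling with clocks:\\
correlations at exact lags on all time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct a hierarchical Markovian model for an arbitrary stationary
symbolic signal. It consists of finitely many random travelers with
individual time scales, driven by finitely many clocks. The model
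reproduces the multi-time correlation functions of any given order at
exact lags, with root mean square error at most $\eps$ on every window
of lags $[1,t_1]\times\dots\times[1,t_r]$ simultaneously. Its numbers
of states, clocks and parameters are bounded independently of the
signal and of the windows. No mixing, Markov property or separation of
scales is assumed. Short block statistics are exact, and the entropy
is at least as accurate as that of the conventional Markov
approximation. For two-time correlations the optimal number of clocks
is of order $\eps^{-2}$. Neither the clocks nor the mean over the lags
can be dispensed with.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Signals from extended systems often vary on many time scales at once.
A tracer in a geophysical flow, for example, may recross the border of
a gyre many times before it leaves. It may also circle for a long time
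with a well-defined period. A partition of the state space turns such
motion into a sequence of symbols, and one would like a stochastic
model of limited size that generates sequences with the same
statistics. For $P$ symbols, the conventional Markov chain of order
$k$ has $P^k$ states and is guaranteed to be right only up to lag $k$.

Abel, Andersen and Lacorata \cite{AAL} proposed a hierarchy of random
travelers instead. They remove short excursions with a ``killing
window'', model the filtered signal by a semi-Markov process, and nest
a fast process into it. For a meandering jet with two well separated
scales they find numerically that entropies are reproduced well and
that correlations are slightly underestimated. They give no error
bound and leave the case of more scales to later work.

Rigorous results have since been obtained under assumptions on the
underlying dynamics. A filter of the same kind was introduced for
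molecular dynamics in \cite{Agarwal}. Aristoff, Johnson and Perez
\cite{AJP} proved that its output is close to a Markov renewal process
if the dynamics converges to a quasi-stationary distribution in each
cell. Their error bound grows linearly in time and concerns only the
filtered signal. Hierarchies with any number of levels are known for
Markov and semi-Markov processes in the limit of infinite scale
separation \cite{FK,BLR,KI}. Kontoyiannis and Meyn \cite{KM}
approximate a diffusion by a finite hidden Markov model uniformly in
time. They need a Donsker--Varadhan drift condition, and the size of
the model depends on the diffusion. A memory of bounded length
suffices to predict the next symbol when past and future have bounded
mutual information \cite{SKLV}, but this does not control correlations
at long lags.

Results for general signals are of a different kind. A non-Markovian
jump process can be embedded exactly into a Markov process by adding a
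continuum of exponential filters of its past \cite{KS}. Ergodic theory
and arithmetic regularity split correlation sequences or functions
into a structured and a negligible part \cite{Fr,Green}. They work on
one window of times, finite or infinite, and do not give a model that
generates the signal.

In this article we show that \emph{every} stationary signal has a
hierarchical model of bounded size which reproduces its correlation
functions on all time scales at once (Theorem~\ref{thm:main}). The
comparison is made lag by lag, before any averaging, so that
oscillations of arbitrarily long coherence must be reproduced too. An
ordinary Markov chain of bounded size cannot do this. We therefore let
the transition probabilities depend on a bounded number of clocks, and
for two-time correlations we determine that number up to a constant
factor (Theorem~\ref{thm:lower}). We know of no earlier model with
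such a guarantee.

Several of our tools are known. The picture of travelers, with a fast
level conditioned on the slow ones, is from \cite{AAL}. A group of our
travelers is a variant of the Ehrenfest urn and serves as a finite
version of the filters of \cite{KS}. We close the dynamics by a
Markovian projection in the spirit of Gy\"ongy \cite{Gy}. Time scales
are selected by a square function inequality of the type studied in
\cite{JOR}, and the final averaging follows Blackwell's
approachability argument \cite{Bl}.

Section~\ref{sec:model} defines the signals and models.
Section~\ref{sec:filter} shows how to select finitely many time scales
and frequencies, and Section~\ref{sec:construction} turns them into a
hierarchy of travelers. Section~\ref{sec:results} contains the
theorems, which are discussed in Section~\ref{sec:discussion}. The
lower bounds are proved in the appendix.

\section{The model: a Markov chain driven by clocks}
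\label{sec:model}

A \emph{signal} is a stationary sequence $(\sigma_t)_{t\in\mathbb Z}$
with values in an alphabet of $P\ge2$ symbols. An example is the cell
occupied by a tracer in the jet of \cite{AAL}, recorded once per
forcing period, with the initial position drawn from any invariant
probability measure. This measure may give weight to both chaotic and
regular regions.

Fix an order $r\ge1$. For a word $\ba=(a_0,\dots,a_r)$ and positive
integer lags $\bs=(s_1,\dots,s_r)$ the correlation function is
\[
 C_\ba(\bs)=\Pr\{\sigma_0=a_0,\ \sigma_{-s_1}=a_1,\ \dots,\
 \sigma_{-s_1-\dots-s_r}=a_r\}.
\]
The correlations of all observables at $r+1$ times are linear
combinations of these probabilities. A hat marks quantities of the
model. Its error on the window $\bt=(t_1,\dots,t_r)$ is defined by
\begin{equation}
 \Err(\bt)^2=\frac1{t_1\cdots t_r}\sum_{s_1=1}^{t_1}\cdots
 \sum_{s_r=1}^{t_r}\ \sum_\ba
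 \bigl(\hat C_\ba(\bs)-C_\ba(\bs)\bigr)^2 .
 \label{eq:error}
\end{equation}
The $t_i$ may be of very different sizes.

A \emph{clocked chain} has $d$ clocks with frequencies
$\Omega=(\Omega_1,\dots,\Omega_d)$. Their phases are
$\theta_t=\theta_0+t\Omega$, with $\theta_0$ uniform on
$(\mathbb R/2\pi\mathbb Z)^d$. The chain has $N$ states, each carrying
a symbol, and is specified by functions $Q_{xy}(\theta)\ge0$ such that
\begin{equation}
 \sum_yQ_{xy}(\theta)=\pi_x(\theta),\qquad
 \sum_xQ_{xy}(\theta)=\pi_y(\theta+\Omega),\qquad
 \sum_x\pi_x(\theta)=1 .
 \label{eq:balance}
\end{equation}
The state $\hat X_0$ has law $\pi(\theta_0)$, and at time $t$ the chain
jumps from $x$ to $y$ with probability
$Q_{xy}(\theta_t)/\pi_x(\theta_t)$. Then $(\theta_t,\hat X_t)$ is a
stationary Markov process. Its output $\hat\sigma_t$ is the symbol
carried by $\hat X_t$. The case $d=0$ is an ordinary hidden Markov
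model.

An unrestricted function of a phase could store a record of any
length. To exclude this, we require the $Q_{xy}$ to be trigonometric
polynomials of degree at most $D$ in each phase. The model is then
described by at most $d+N^2(2D+1)^d$ real numbers.

\section{Spectral analysis and filtering}
\label{sec:filter}

\subsection{Encoding of the correlations}

For a stationary complex sequence $g$ we write
$\|g\|^2=\E|g_0|^2$. The shift $(Ug)_t=g_{t-1}$ is unitary. For a rate
$0<\lambda\le1$ and a frequency $\omega$ we use the filter
\[
 (R_{\lambda,\omega}g)_t=\sum_{s\ge1}\lambda(1-\lambda)^{s-1}
 e^{i\omega s}g_{t-s}.
\]
It is a contraction, and
\[
 R_{\lambda,\omega}=q_\lambda(e^{i\omega}U),\qquad
 q_\lambda(x)=\frac{\lambda x}{1-(1-\lambda)x}.
\]
Let $\chi_a$ be the indicator of $\sigma_t=a$, acting by
multiplication, and put
$w_{\bl}(\bs)=\prod_i\lambda_i(1-\lambda_i)^{s_i-1}$. Nested filters
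give the transform of the correlation function,
\begin{equation}
 F_\ba(\bl,\bo)=\sum_\bs w_{\bl}(\bs)e^{i\bo\cdot\bs}C_\ba(\bs)
 =\E\bigl[\chi_{a_0}R_{\lambda_1,\omega_1}\chi_{a_1}\cdots
 R_{\lambda_r,\omega_r}\chi_{a_r}\bigr].
 \label{eq:F}
\end{equation}
The same weights define a scalar product
\[
 \langle C',C''\rangle_{\bl}=\sum_\bs w_{\bl}(\bs)\sum_\ba
 C'_\ba(\bs)C''_\ba(\bs),
\]
with norm $\|\cdot\|_{\bl}$. Since $(1-1/t)^{t-1}\ge1/e$,
\begin{equation}
 \Err(\bt)^2\le e^r\|\hat C-C\|_{\bl}^2
 \qquad\text{for }\lambda_i=1/t_i .
 \label{eq:box}
\end{equation}

\subsection{Selecting the time scales}

A signal may have infinitely many time scales, but the output of a
filter changes appreciably at only a few of them.

\begin{lemma}
\label{lem:rates}
Fix $\omega$ and write $R_\lambda=R_{\lambda,\omega}$. For
$0<\lambda\le\lambda'\le\lambda''\le1$ and every stationary $g$ of
finite norm,
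\[
 \|R_{\lambda'}g-R_\lambda g\|^2\le\|R_{\lambda''}g-R_\lambda g\|^2
 \le\|R_{\lambda''}g\|^2-\|R_\lambda g\|^2 .
\]
\end{lemma}

\begin{proof}
By the spectral theorem it suffices to prove the inequalities for the
numbers $q_\lambda(x)$ with $|x|=1$. By continuity we may assume
$\lambda<\lambda'<\lambda''<1$. Put $z=1-x$, so that $\Re z\ge0$, and
$\gamma=\lambda/(1-\lambda)$. Then $q_\lambda(x)=x\rho$ with
$\rho=\gamma/(\gamma+z)$. With the obvious meaning of the primes,
\[
 \rho'-\rho=\frac{(\gamma'-\gamma)z}{(\gamma+z)(\gamma'+z)},\qquad
 \frac{|\gamma''+z|}{|\gamma'+z|}\le\frac{\gamma''}{\gamma'}
 \le\frac{\gamma''-\gamma}{\gamma'-\gamma}.
\]
This gives $|\rho'-\rho|\le|\rho''-\rho|$. The second inequality
follows from
\[
 |\rho''|^2-|\rho|^2-|\rho''-\rho|^2
 =2|\rho|^2\,\frac{\gamma''-\gamma}{\gamma}\,
 \Re\frac{z}{\gamma''+z}\ge0. \qedhere
\]
\end{proof}

If $\|g\|\le1$, then $\|R_\lambda g\|^2$ is a continuous nondecreasing
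function of $\lambda$ with values in $[0,1]$. Given $\delta>0$ and a
horizon $T\ge1$, we divide its increase on $[1/T,1]$ into
$J=\lceil\delta^{-2}\rceil$ equal parts. This gives rates
\begin{equation}
 1/T=\lambda^{(0)}\le\dots\le\lambda^{(J)}=1,\qquad
 \|R_{\lambda^{(i+1)}}g-R_{\lambda^{(i)}}g\|\le\delta .
 \label{eq:net}
\end{equation}
Their number does not depend on $T$.

\subsection{Selecting the frequencies}

The function $q_\lambda$ is a M\"obius map. It sends the unit circle
bijectively onto a circle in the closed unit disc. Hence, for any
partition of the unit circle into arcs $I$, the diameters of the
images satisfy
\begin{equation}
 \sum_I\operatorname{diam}q_\lambda(I)\le2\pi,\qquad
 \sum_I\bigl(\operatorname{diam}q_\lambda(I)\bigr)^2\le4\pi .
 \label{eq:diam}
\end{equation}
These bounds do not depend on $\lambda$, which allows us to use one
set of frequencies on all scales.

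\begin{lemma}
\label{lem:freq}
Let $C''$ be the correlation function of a signal, $\ba$ a word,
$0<\eta\le1$, and $n=(6r/\eta)^{3^r}$. There are a set $\Omega$ of at
most $rn$ frequencies and coefficients $b(\bo)$, $\bo\in\Omega^r$,
with $\sum|b(\bo)|\le n$ and the following property. For every signal,
with correlation function $C'$ and transform $F'$, and every
$\bl\in(0,1]^r$,
\[
 \Bigl|\sum_\bs w_{\bl}(\bs)C'_\ba(\bs)C''_\ba(\bs)
 -\sum_{\bo}b(\bo)F'_\ba(\bl,\bo)\Bigr|\le\eta .
\]
\end{lemma}

\begin{proof}
Take the two signals independent, with shifts $U'$ and $U''$. The
first sum is the expectation in (\ref{eq:F}), with each $\chi_a$
replaced by $\chi_a\otimes\chi_a$ and each filter by
$q_{\lambda_i}(U'\otimes U'')$.

We first treat one filter. A finite nonempty set of frequencies cuts
the circle into half-open arcs $I_\omega$ with left endpoints
$\omega$. Write $\omega(\psi)=\omega$ for $\psi\in I_\omega$, and let
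$\Pi(I)$ be the spectral projections of $U''$. Let $g$ and $h$ belong
to the first and second signal, with spectral measures $\mu_g$ and
$\mu_h$. Suppose that $\|g\|\le1$ and that $\mu_h$ gives mass at most
$\kappa$ to the interior of each arc. Then
\begin{multline}
 \Bigl\|q_\lambda(U'\otimes U'')(g\otimes h)
 -\sum_\omega R_{\lambda,\omega}g\otimes\Pi(I_\omega)h\Bigr\|^2\\
 =\iint\bigl|q_\lambda(e^{i(\varphi+\psi)})
 -q_\lambda(e^{i(\varphi+\omega(\psi))})\bigr|^2
 d\mu_h(\psi)\,d\mu_g(\varphi)\le4\pi\kappa\le16\kappa .
 \label{eq:round}
\end{multline}
Here we used (\ref{eq:diam}) and the fact that the integrand vanishes
at the endpoints $\psi=\omega$. For a measure of mass at most one and
$\kappa\le1$, cutting at successive quantiles gives such a set with at
most $1+1/\kappa\le2/\kappa$ points.

Now apply the $r$ filters from right to left, starting from
$1\otimes1$. After $j$ steps we will have, up to an error $j\eta/r$, a
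sum of $n_j$ products $g\otimes h$, where $n_0=1$. Each $g$ is a nested
filter of the first signal and has norm at most one. The vectors $h$
depend neither on the first signal nor on $\bl$, and
$\sum\|h\|^2\le1$.

For the next step, multiply by the appropriate $\chi_a\otimes\chi_a$.
Choose frequencies for the sum of the spectral measures of the vectors
$\chi_ah$, with $\kappa=(\eta/4rn_j)^2$, and apply (\ref{eq:round}) to
each product. This adds an error of at most $4n_j\sqrt\kappa=\eta/r$.
The earlier error does not grow, since all operators are contractions.
Orthogonality of the $\Pi(I_\omega)$ preserves $\sum\|h\|^2\le1$.
Finally $n_{j+1}\le32r^2\eta^{-2}n_j^3$, so $n_r\le n$.

After $r$ steps, multiply by $\chi_{a_0}\otimes\chi_{a_0}$ and take the
expectation. Each product gives $b(\bo)F'_\ba(\bl,\bo)$, where
$b(\bo)=\E[\chi_{a_0}h]$ has modulus at most one. Let $\Omega$ be the
union of the $r$ sets of frequencies, and set the unused coefficients
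to zero.
\end{proof}

\section{Construction of the hierarchical model}
\label{sec:construction}

In this section we fix a signal, a set $\Omega$ of $d$ frequencies, a
block length $k\ge1$, a horizon $T$ and an accuracy $0<\eta\le1$. We put
\[
 \delta=\frac{\eta}{8r},\qquad J=\lceil\delta^{-2}\rceil,\qquad
 M=\lceil3\cdot4^{r+1}\delta^{-2}\rceil .
\]
We first let the signal drive a system of travelers. We then replace
the signal by a fast process conditioned on the travelers.

\subsection{Slow travelers}

The filters are arranged in a tree of depth $r$. The root carries the
constant sequence $G=1$. A vertex $p$ of depth less than $r$ has a child
$v=(p,a,\omega,i)$ for each symbol $a$, each $\omega\in\Omega$ and each
$0\le i\le J$. The rate $\lambda_v$ of this child is the number
$\lambda^{(i)}$ in (\ref{eq:net}) for $g=\chi_aG^p$ and frequency
$\omega$. The child carries
\begin{equation}
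 G^v=R_{\lambda_v,\omega}(\chi_aG^p).
 \label{eq:G}
\end{equation}

To each vertex except the root we assign a group of $M$ travelers.
Their total number is
\begin{equation}
 L\le Mr\bigl(Pd(J+1)\bigr)^r .
 \label{eq:L}
\end{equation}
Each traveler lives on the triangle $\{1,e^{2\pi i/3},e^{4\pi i/3}\}$.
Let $m^v_t$ be the mean position of the group $v=(p,a,\omega,i)$, and
let $\theta^\omega_t$ be the phase of the clock with frequency $\omega$.
We put $Y^v_t=e^{i\theta^\omega_t}m^v_t$, and $Y=1$ at the root. Given
the history up to time $t$, the travelers take their next step
independently, by the following rules.
\begin{itemize}
\item[i)] A traveler of the group $v$ rests with probability
$1-\lambda_v$.
\item[ii)] Otherwise it goes to the corner $u$ with probability
$\frac13\bigl(1+\Re(g_t\bar u)\bigr)$, where
$g_t=e^{-i\theta^\omega_t}\chi_a(\sigma_t)Y^p_t$.
\end{itemize}
These are probabilities because $|g_t|\le1$. The mean position after a
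move ii) is $g_t/2$.

The groups track the filters, even if the symbols react to the
travelers. Consider any stationary process of symbols, phases and
positions that obeys i) and ii). Then
\[
 m^v_{t+1}=(1-\lambda_v)m^v_t+\tfrac12\lambda_vg_t+\xi_{t+1},
\]
where $\xi$ is a martingale difference. A move has squared length at
most $3$, so $\|\xi\|^2\le3\lambda_v/M$. Solving the recursion and using
the orthogonality of the $\xi_t$, we get
\[
 \bigl\|Y^v-\tfrac12R_{\lambda_v,\omega}(\chi_aY^p)\bigr\|^2
 \le\frac{3\lambda_v/M}{1-(1-\lambda_v)^2}\le\frac3M .
\]
By induction on the depth $j$ of $v$,
\begin{equation}
 \|2^jY^v-G^v\|\le2^{j+1}\sqrt{3/M}\le\delta .
 \label{eq:track}
\end{equation}
Here $G^v$ is computed by (\ref{eq:G}) from the symbols of the process
under consideration.

\subsection{Closing the fast scale}

Now drive the travelers by the true signal. The phases and the random
numbers used by the travelers are taken independent of it. Every
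traveler has moved at some time in the past and the tree is finite, so
this defines a stationary process. Let $X_t$ consist of the last $k$
symbols and of all positions, and set
\[
 Q_{xy}(\theta)=\Pr\{X_0=x,\ X_1=y\mid\theta_0=\theta\}.
\]
Stationarity gives (\ref{eq:balance}). We call the clocked chain with
this $Q$ a \emph{cascade}. It has $P^k3^L$ states, and the symbol of a
state is the most recent one in its block.

The triple $(\theta_0,X_0,X_1)$ has the same law in the cascade as in
the driven system. Hence the travelers of the cascade obey i) and ii),
and the next symbol is drawn with the probabilities
$\Pr\{\sigma_1=\cdot\mid\theta_0,X_0\}$. These correspond to the
conditional fast transition matrices of \cite{AAL}. In contrast to
that model, the fast level also acts back on the slow ones.

The degree of $Q$ is at most $2rL$. To see this, note that rule ii) is
affine in $Y^p_t$. A moving traveler may therefore consult one
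uniformly chosen member of the parent group instead of the group mean.
Condition on the signal, on the times of all moves and on these
choices. None of them depends on the phases. The position of a
traveler at a given time is then decided by a chain of at most $r$
moves: its own last move, the preceding move of the traveler it
consulted, and so on. Thus at most $2rL$ moves matter for $(X_0,X_1)$.
The probability of given outcomes of these moves is a product with one
factor per move, and each factor has degree at most one in each phase.
Summing over outcomes and averaging over the conditioning does not
raise the degree.

\subsection{Accuracy of one cascade}

\begin{proposition}
\label{prop:cascade}
For all words $\ba$, all $\bo\in\Omega^r$ and all $\bl\in[1/T,1]^r$,
the cascade satisfies
\[
 |\hat F_\ba(\bl,\bo)-F_\ba(\bl,\bo)|\le\eta .
\]
\end{proposition}

\begin{proof}
The estimate (\ref{eq:track}) holds both in the driven system and in
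the cascade. The variables $\sigma_0$ and $(Y^v_0)_v$ have the same
joint law in the two systems. Let $v=(p,a,\omega,i)$ and
$v'=(p,a,\omega,i+1)$ have depth $j$. By (\ref{eq:net}),
\[
 \|\hat G^{v'}-\hat G^v\|\le2^j\|Y^{v'}-Y^v\|+2\delta
 \le\|G^{v'}-G^v\|+4\delta\le5\delta .
\]
Lemma~\ref{lem:rates} applies to both systems. For every
$\lambda\in[\lambda_v,\lambda_{v'}]$ it gives
\[
 \|R_{\lambda,\omega}(\chi_aG^p)-G^v\|\le\delta,\qquad
 \|R_{\lambda,\omega}(\hat\chi_a\hat G^p)-\hat G^v\|\le5\delta .
\]
Apply these bounds to the filters in (\ref{eq:F}) from right to left,
descending the tree from the root. We arrive at a leaf $v$, the same
for both systems, with
\[
 |F_\ba(\bl,\bo)-\E\chi_{a_0}G^v|\le r\delta,\qquad
 |\hat F_\ba(\bl,\bo)-\E\hat\chi_{a_0}\hat G^v|\le5r\delta .
\]
By (\ref{eq:track}), both expectations are within $\delta$ of
$2^r\E\chi_{a_0}Y^v$. The total error is at most
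$(6r+2)\delta\le\eta$.
\end{proof}

\section{Results}
\label{sec:results}

A single cascade is accurate at the frequencies of its clocks, but it
may have spurious oscillations at other frequencies. We build several
cascades in turn, each accurate against the errors of its
predecessors, and then average them.

Let $h$ be the entropy rate of the signal, and let
$h_k=H(\sigma_1\mid\sigma_{-k+1},\dots,\sigma_0)$ be that of its
conventional Markov approximation of order $k$.

\begin{theorem}
\label{thm:main}
Let $r,k\ge1$ and $0<\eps\le1$. For every signal with $P$ symbols there
is a clocked chain with the following properties.
\begin{itemize}
\item[(i)] $\Err(\bt)\le\eps$ for all windows $\bt$.
\item[(ii)] All blocks of $k+1$ consecutive symbols have their exact
probabilities, and $h\le\hat h\le h_k$.
\item[(iii)] $d,D\le B$ and $N\le P^ke^B$, where $B=(2P/\eps)^{c_r}$
and $c_r$ depends only on $r$.
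\item[(iv)] If $r=1$, then moreover $d\le332\,\eps^{-2}$, whatever the
value of $P$.
\end{itemize}
\end{theorem}

\begin{proof}
In the first three steps we fix $T$ and consider windows with all
$t_i\le T$. All estimates in these steps hold simultaneously for
$\bl\in[1/T,1]^r$.

\emph{Step 1: averaging.} We construct $K$ cascades with correlation
functions $C^{(1)},\dots,C^{(K)}$. Write $\Delta_l=C^{(l)}-C$ and
$S_l=\Delta_1+\dots+\Delta_l$, with $S_0=0$. Both $C^{(l)}(\bs)$ and
$C(\bs)$ are probability vectors, so $\|\Delta_l\|_{\bl}^2\le2$.

The model has a top level $l$, which is uniform on $\{1,\dots,K\}$ and
constant in time. Given $l$, it runs the $l$-th cascade. This is a
clocked chain whose clocks are those of all the cascades together, and
its error is $\hat C-C=S_K/K$.

Take
\[
 K=\lceil4e^r\eps^{-2}\rceil,\qquad \eta=\frac1{3P^{r+1}K},\qquad
 n=(6r/\eta)^{3^r}.
\]
To build the $l$-th cascade, apply Lemma~\ref{lem:freq} to every word
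and to every $C''\in\{C,C^{(1)},\dots,C^{(l-1)}\}$. Use the union of the
resulting frequencies as clocks, and apply
Proposition~\ref{prop:cascade} with accuracy $\eta/n$. Using the lemma
once with $C'=C$ and once with $C'=C^{(l)}$, we find for each of these
$C''$ that
\[
 |\langle\Delta_l,C''\rangle_{\bl}|\le P^{r+1}(2\eta+\eta)=1/K .
\]
Thus $|\langle\Delta_l,\Delta_j\rangle_{\bl}|\le2/K$ for $j<l$, and
$\|S_K\|_{\bl}^2\le4K$. By (\ref{eq:box}),
$\Err(\bt)^2\le4e^r/K\le\eps^2$.

The model has at most $K^2P^{r+1}rn$ clocks. If $L$ is the largest
number of travelers in a cascade, then $D\le2rL$ and $N\le KP^k3^L$.
For fixed $r$, the quantities $K$, $n$, $d$ and, by (\ref{eq:L}), $L$
are bounded by polynomials in $P/\eps$. This gives (iii).

\emph{Step 2: fewer clocks for $r=1$.} For any signal the spectral
theorem gives $C_{ab}(s)=\int e^{is\psi}d\mu_{ab}(\psi)$, where
$(\mu_{ab})$ is a positive semidefinite matrix measure. Its trace
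$\tau$ is a probability measure. The density $\varrho=d\mu/d\tau$ is
positive semidefinite with trace one. Hence
$\sum_{a,b}|\varrho_{ab}|^2\le1$ and $\sum_{a,b}|\varrho_{ab}|\le P$.
For two signals,
\begin{equation}
 \langle C',C''\rangle_\lambda=\iint q_\lambda(e^{i(\varphi+\psi)})
 \sum_{a,b}\varrho'_{ab}(\varphi)\varrho''_{ab}(\psi)\,
 d\tau'(\varphi)\,d\tau''(\psi),
 \label{eq:pair}
\end{equation}
and the sum under the integral has modulus at most one.

The function $S_{l-1}$ is a signed sum of $2(l-1)$ correlation
functions. Let $\nu_l$ be the sum of their trace measures. We choose
the clocks $\Omega^{(l)}$ of the $l$-th cascade so that every open arc
between neighboring frequencies has $\nu_l$-mass at most one. Expand
$\langle C',S_{l-1}\rangle_\lambda$ by (\ref{eq:pair}), and replace
$\psi$ by the left endpoint of its arc. By (\ref{eq:diam}) this changes
the value by at most $2\pi$. What remains is a linear combination of the
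$F'_{ab}(\lambda,\omega)$ with $\omega\in\Omega^{(l)}$. Its coefficients
do not depend on $C'$, and their moduli sum to at most $2KP$.
Proposition~\ref{prop:cascade} with accuracy $1/(2KP)$ now gives
\[
 |\langle\Delta_l,S_{l-1}\rangle_\lambda|\le4\pi+1,\qquad
 \|S_l\|_\lambda^2\le\|S_{l-1}\|_\lambda^2+30 .
\]
So $\Err(t)^2\le30e/K\le\eps^2$ for $K=\lceil82\eps^{-2}\rceil$.

The cascades can share their clocks. Start with $\Omega^{(1)}=\{0\}$. To
pass to $\Omega^{(l)}$, keep the old frequencies, and as long as some
open arc has $\nu_l$-mass greater than one, cut it at a median. Consider
the quantity
\[
 \Phi=\sum_I\max\{\nu_l(I)-\tfrac12,0\},
\]
where the sum runs over the open arcs. It starts at zero and grows by
at most $2$ when $l$ increases by one. A cut replaces an arc of mass
$m>1$ by two arcs of mass at most $m/2$, and so lowers $\Phi$ by at
least $\frac12$. There are therefore at most $4(K-1)$ cuts in total, and
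$d\le4K\le332\,\eps^{-2}$. The bounds in (iii) follow as before.

\emph{Step 3: blocks and entropy.} In each cascade, $(X_0,X_1)$ has the
same law as in the driven system, and it contains $k+1$ consecutive
symbols. The block probabilities are therefore exact, which implies
$\hat h\le h_k$. In the driven system, $\sigma_1$ is independent of
$(\theta_0,X_0)$ given the past of the signal. Hence each cascade, and
also their mixture, satisfies
\begin{equation}
 H(\hat\sigma_1\mid\theta_0,\hat X_0)\ge h .
 \label{eq:entropy}
\end{equation}
By the Markov property, $\hat h$ is at least the left-hand side.

\emph{Step 4: infinite horizon.} The bounds on $d$, $D$ and $N$ do not
depend on $T$, and the Fourier coefficients of the $Q_{xy}$ have modulus
at most one. Along a sequence $T\to\infty$ we may therefore assume that
$d$ and the labeled state space are fixed, and that the frequencies and
coefficients converge. The limit satisfies (\ref{eq:balance}) and is a
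clocked chain.

Fix $\theta_0$ and a finite path $(x_t)$. If all $\pi_{x_t}(\theta_t)$
are positive in the limit, the probability of the path converges to its
value in the limit chain. If one of them vanishes, the probability is
at most this $\pi_{x_t}(\theta_t)$. It then tends to zero, which is
again its value in the limit chain. By dominated convergence, all
finite-dimensional distributions converge.

Thus (i) holds for every $\bt$, and the block probabilities remain
exact. The left-hand side of (\ref{eq:entropy}) is continuous in $Q$, so
(ii) holds too. Along a further subsequence the rates converge. The
limit is therefore still a hierarchy of travelers, some of which may
have rate zero.
\end{proof}

We note three consequences. First, in every window the error at an
individual lag $\bs$ is at most $\sqrt\eps$, except for a fraction
$\eps$ of the lags. By the Cauchy--Schwarz inequality, the average of
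$e^{i\bo\cdot\bs}C_\ba(\bs)$ over any window is reproduced within $\eps$
at \emph{every} frequency. This controls spectral peaks of any position
and width.

Second, the slow-level data of \cite{AAL} can be retained. If $\sigma^F$
is a stationary filtered version of the signal, apply the theorem to
the pair $(\sigma,\sigma^F)$, which has $P^2$ symbols. By (ii), the jump
matrix and the mean lifetimes of the second component are exact. By
(i), the correlations of both components are controlled.

Third, a finite record, repeated periodically with a uniformly chosen
origin, is a signal. The theorem then reproduces its cyclic empirical
correlation functions. Good correlations in the model therefore need no
more data than good empirical correlations do, however large $N$ is.

The next theorem shows in which respects the result is optimal.

\begin{theorem}
\label{thm:lower}
Let $r=1$, let the symbols be $\pm1$, and allow any finite $N$ and any
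measurable $Q$.
\begin{itemize}
\item[(a)] For every $d\ge1$ there is an ergodic signal such that each
chain with at most $d$ clocks has
$\sup_t\Err(t)\ge1/(31\sqrt d)$.
\item[(b)] For the same signal, each such chain has
\[
 \sup_{s\ge1}\Bigl(\sum_\ba\bigl(\hat C_\ba(s)-C_\ba(s)\bigr)^2
 \Bigr)^{1/2}\ge\frac1{44}.
\]
\item[(c)] For every $T\ge1600$ there is a signal such that each chain
without clocks and with $\Err(T)\le1/20$ has $N\ge\sqrt T/14$.
\end{itemize}
\end{theorem}

By (a) and Theorem~\ref{thm:main}(iv), the worst-case number of clocks
needed for two-time correlations is of exact order $\eps^{-2}$. By (b),
the mean in (\ref{eq:error}) cannot be replaced by a maximum. By (c), no
ordinary hidden Markov model of bounded size can satisfy
Theorem~\ref{thm:main}(i) for all signals.

\section{Discussion and conclusion}
\label{sec:discussion}

The hierarchical modeling proposed in \cite{AAL} for two separated
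scales extends, in the form given here, to every stationary signal,
with an error bound on all scales at once. The time scales need not be
separated or finite in number. Lemma~\ref{lem:rates} selects the few
that matter at a given accuracy, and thus takes over the role of the
killing window. Clocks supply the long phase coherence that a small
Markov chain cannot sustain.

The result has limitations. The error is additive, so tails of the
correlation function below $\eps$ are not resolved. The number of
travelers is polynomial in $1/\eps$, but our bound on the table of fast
transition probabilities is exponential, and $c_r$ grows quickly with
$r$. We have not determined the optimal number of states, and we report
no numerical tests.

The top level of the model is frozen, so its statistics are ensemble
averages. To let a single trajectory visit all cascades, one can redraw
the state from $\pi(\theta_t)$ with a small probability $p$ at each
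step. This doubles the degree and changes correlations with lags up to
$T$ by at most $prT$.

Finally, Theorem~\ref{thm:lower}(b) leaves open how the size must grow
with $T$ if every lag up to $T$ is to be reproduced. It would be
interesting to know whether a power of $\log T$ parameters suffices.

\section*{Appendix A: proof of Theorem \ref{thm:lower}}

Write $c(s)=\E\sigma_0\sigma_s$ and $\Delta=c-\hat c$. Since
$c(s)=\sum_\ba a_0a_1C_\ba(s)$, the Cauchy--Schwarz inequality gives
\begin{equation}
 \Delta(s)^2\le4\sum_\ba\bigl(\hat C_\ba(s)-C_\ba(s)\bigr)^2 .
 \label{eq:scalar}
\end{equation}
Let $\mu$ and $\hat\mu$ be the spectral measures of $c$ and $\hat c$, and
let $\mathcal K$ be the transition operator of $(\theta_t,\hat X_t)$.
With the scalar product of the stationary law,
$\hat c(s)=\langle\hat\sigma,\mathcal K^s\hat\sigma\rangle$ for $s\ge0$.

\medskip\noindent
\emph{Spectral lines of a clocked chain.} Let $V$ be the rational span of
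$2\pi,\Omega_1,\dots,\Omega_d$. We claim that every atom $\beta$ of
$\hat\mu$ lies in $V$.

By the mean ergodic theorem there is $\psi\ne0$ with
$\mathcal K\psi=e^{i\beta}\psi$. Expanding the square shows that
\[
 \E\bigl|\psi(\theta_1,\hat X_1)
 -e^{i\beta}\psi(\theta_0,\hat X_0)\bigr|^2=0 .
\]
For $n\ge0$ put $\psi_n=(\psi/|\psi|)^n$ where $\psi\ne0$, and $\psi_n=0$
elsewhere. Then $A_n(\theta)=\E[\psi_n\mid\theta]$ satisfies
$A_n(\theta+\Omega)=e^{in\beta}A_n(\theta)$. If $\beta\notin V$, comparing
Fourier coefficients gives $A_n=0$ for all $n\ge1$. For almost every
$\theta$, the vectors $\psi_0,\dots,\psi_N$ are then pairwise orthogonal
in $L^2(\pi(\theta))$, with common squared norm $A_0(\theta)$. This norm
is positive on a set of positive measure, while the space has dimension
at most $N$. The contradiction proves the claim.

\medskip\noindent
\emph{Parts (a) and (b).} Choose $\alpha=(\alpha_1,\dots,\alpha_{2d})$ such
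that these numbers and $2\pi$ are linearly independent over the
rationals, and put
\[
 f(\varphi)=e^{-1/2}\,\Im\prod_{j=1}^{2d}
 \Bigl(1+\frac{i\cos\varphi_j}{\sqrt{2d}}\Bigr).
\]
Then $|f|\le1$. Given a uniform $\varphi$, let the $\sigma_t$ be
independent signs with means $f(\varphi+t\alpha)$. This signal is ergodic,
being a factor of the product of an ergodic rotation and a Bernoulli
shift. The coefficient of $e^{\pm i\varphi_j}$ in $f$ is $(8ed)^{-1/2}$, so
$\mu$ has an atom of mass $1/(8ed)$ at each $\pm\alpha_j$.

For a chain with at most $d$ clocks, some $d$ of the $\alpha_j$ are
linearly independent modulo $V$, say $\alpha_1,\dots,\alpha_d$. For
$\beta\notin V$ the claim gives
\begin{equation}
 \lim_{t\to\infty}\frac1t\sum_{s=1}^t\Delta(s)e^{-i\beta s}
 =\mu(\{\beta\})\ge0 .
 \label{eq:mean}
\end{equation}
By Bessel's inequality, the lower limit of the mean of $\Delta(s)^2$ is at
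least $2d/(8ed)^2$. With (\ref{eq:scalar}),
\[
 \sup_t\Err(t)^2\ge\frac1{128e^2d}\ge\frac1{961d}.
\]
This proves (a).

For (b), the Riesz products $p_\pm(s)=\prod_{j\le d}(1\pm\cos\alpha_js)$
are nonnegative and have mean one. Their difference is a combination,
with nonnegative coefficients, of exponentials whose frequencies lie
outside $V$. The coefficient of each $e^{\pm i\alpha_js}$ is one. By
(\ref{eq:mean}), the mean of $\Delta\,(p_+-p_-)$ is at least $2d/(8ed)$. It
is also at most $2\sup_{s\ge1}|\Delta(s)|$. Thus
$\sup_{s\ge1}|\Delta(s)|\ge1/(8e)>1/22$, and (\ref{eq:scalar}) gives (b).

\medskip\noindent
\emph{Part (c).} We use the sector bound that goes back to Dmitriev and
Dynkin \cite{DD}, in its form for quadratic forms. The following cycle
argument is known; see for instance \cite{Jia}. For an ordinary chain with
$N$ states,
\[
 \|\psi\|^2-\langle\psi,\mathcal K\psi\rangle
 =\sum_{x,y}Q_{xy}\,\overline{\psi(x)}\bigl(\psi(x)-\psi(y)\bigr).
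\]
The balanced flow $Q$ is a positive combination of simple cycles of
lengths $\ell\le N$. On one such cycle, a Fourier expansion shows that the
form is a nonnegative combination of the numbers $1-e^{2\pi in/\ell}$. The
nonzero ones satisfy $|\Im|/\Re=|\cot(\pi n/\ell)|\le N/\pi$. Hence
$z=\langle\psi,\mathcal K\psi\rangle/\|\psi\|^2$ obeys
\begin{equation}
 |\Im z|\le\frac N\pi\,(1-\Re z).
 \label{eq:sector}
\end{equation}

Put $\alpha=T^{-1/2}$. Given a uniform phase $\varphi$, let the $\sigma_t$ be
independent signs with means $\cos(\varphi+\alpha t)$. Then
$c(s)=\frac12\cos\alpha s$ for $s\ge1$. Suppose that $\Err(T)\le1/20$, and
set
\[
 \psi=\frac1T\sum_{s=1}^Te^{-i\alpha s}\mathcal K^s\hat\sigma .
\]
By (\ref{eq:scalar}),
\[
 \|\psi\|\ge|\langle\hat\sigma,\psi\rangle|
 \ge\frac14-\frac1{4T\sin\alpha}-\frac1{10}\ge\frac1{10}.
\]
Telescoping gives $\|\mathcal K\psi-e^{i\alpha}\psi\|\le2/T$, so
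$|z-e^{i\alpha}|\le20\alpha^2$. As $\alpha\le1/40$, we obtain
$\Im z\ge0.49\,\alpha$ and $1-\Re z\le20.5\,\alpha^2$. Now
(\ref{eq:sector}) yields $N\ge\sqrt T/14$. \qed

\end{document}
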